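\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ns}{\operatorname{ns}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bohr}{\operatorname{Bohr}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}

\begin{document}

\title{Discrete Gaussians and uncertainty in the standard\\ mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for any fixed number of the standard mutually unbiased bases in a prime power dimension $d$, some vector has numerical sparsity $d^{1/2+o(1)}$ in all of them at once.
The best entropic uncertainty relation for these bases is therefore asymptotically the one inherited from two bases, which settles the case of four or more bases that Ambainis left open.
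We also show that the sparsity statement can fail for $O(\log d)$ bases, and we draw consequences for information locking and for embeddings into $\ell_1$.
\end{abstract}

\section{Introduction}

Entropy has served as a measure of uncertainty since 1957, when Hirschman~\cite{Hirschman} showed that a function and its Fourier transform cannot both have small entropy.
Three decades later, Maassen and Uffink~\cite{MU} proved a version for two orthonormal bases of $\mathbb{C}^d$, and their bound is strongest when the bases are mutually unbiased.
Inequalities of this type now underlie security proofs in quantum cryptography, as well as the locking of classical information in quantum states; see the surveys~\cite{WW,CBTW}.

Two bases guarantee only half of the maximum entropy, and so applications call for more of them.
In every prime power dimension, a construction of Ivanovi\'c~\cite{Ivanovic} and Wootters and Fields~\cite{WF} supplies $d+1$ mutually unbiased bases.
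This invites the following heuristic:

\begin{quote}
A few well-chosen bases from the standard construction should guarantee much more uncertainty than two.
\end{quote}

Computations of DiVincenzo, Horodecki, Leung, Smolin and Terhal~\cite{DHLST} in small prime dimensions support the heuristic.
Ambainis~\cite{Ambainis} found counterexamples for three bases and for particular larger sets, and he left open whether a careful choice of four or more bases could succeed.
In this paper, we show that no choice of a fixed number of bases succeeds.

\subsection{Background and overview}

We identify an orthonormal basis of $\mathbb{C}^d$ with the unitary matrix that has these vectors as columns.
Bases $B$ and $B'$ are \textbf{mutually unbiased} if every entry of $B^*B'$ has modulus $d^{-1/2}$.
For a unit vector $x$, let $H(B,x)$ be the Shannon entropy of the squared moduli of the entries of $B^*x$; all logarithms are natural.
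Following Bandeira, Lewis and Mixon~\cite{BLM}, we also measure localization by \textbf{numerical sparsity}, $\ns(y):=\|y\|_1^2/\|y\|_2^2$.
Writing $\|y\|_0$ for the size of the support, Jensen's inequality and Cauchy--Schwarz give
\begin{equation}
\label{eq.chain}
H(B,x)\leq\log\ns(B^*x)\leq\log\|B^*x\|_0.
\end{equation}

\begin{theorem}[see~\cite{BLM,MU}]
\label{thm.two}
If $B$ and $B'$ are mutually unbiased, then every unit vector $x$ satisfies
\[
\ns(B^*x)\ns(B'^*x)\geq d,
\qquad
H(B,x)+H(B',x)\geq\log d.
\]
\end{theorem}

\begin{proof}[Proof sketch]
Expanding the two arguments of $\langle x,x\rangle=1$ in $B$ and $B'$ gives $1\leq d^{-1/2}\|B^*x\|_1\|B'^*x\|_1$.
For the second claim, interpolate between the $\ell_1\to\ell_\infty$ and $\ell_2\to\ell_2$ norms of $B^*B'$, and differentiate at the exponent $2$.
\end{proof}

Given $k\geq2$ pairwise mutually unbiased bases, the quantity of interest is
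\[
h(B_1,\ldots,B_k):=\min_{\|x\|_2=1}\frac{1}{k}\sum_{i=1}^kH(B_i,x).
\]
Averaging Theorem~\ref{thm.two} over pairs and testing on a column of $B_1$, we find
\begin{equation}
\label{eq.trivial}
\tfrac{1}{2}\log d\leq h(B_1,\ldots,B_k)\leq\big(1-\tfrac{1}{k}\big)\log d.
\end{equation}
Independent Haar-distributed bases, which are not exactly unbiased, come within an additive constant of the upper bound~\cite{ALPZ}; see also~\cite{FHS}.

We now recall the standard construction, in the form given in~\cite{BBRV}.
Let $\F$ be the field of order $d=p^n$, and index the coordinates of $\mathbb{C}^d$ by $\F$.
Put $e(\theta):=e^{2\pi i\theta}$ and $[s,t]:=\tr(st)/p\in\mathbb{R}/\mathbb{Z}$, where $\tr$ is the trace to $\F_p$.
The operators $(W_{a,b}x)(t):=e([b,t])x(t-a)$ satisfy
\begin{equation}
\label{eq.commute}
W_{a,b}W_{a',b'}=e\big([b,a']-[b',a]\big)W_{a',b'}W_{a,b}.
\end{equation}
For each \textbf{slope} $\lambda\in\F$, the operators $\{W_{a,\lambda a}\}_{a\in\F}$ commute, and we write $B_\lambda$ for their joint eigenbasis.
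Together with $B_\infty:=I$, these are the $d+1$ \textbf{standard bases}, and they are pairwise mutually unbiased.
The basis $B_0$ is the Fourier basis.
When $p$ is odd, the columns of $B_\lambda$ are the chirps
\begin{equation}
\label{eq.chirp}
b_{\lambda,\xi}(t)=d^{-1/2}e\big([\lambda t/2,t]+[\xi,t]\big),\qquad\xi\in\F.
\end{equation}

Where does $h$ fall in the interval \eqref{eq.trivial} for these bases?
The general bound $h\geq\log\frac{kd}{k+d-1}$ from~\cite{WYM} improves on \eqref{eq.trivial} only when $k>\sqrt{d}+1$.
For smaller $k$, the computations of~\cite{DHLST} in prime dimensions up to $29$ are consistent with $h\approx(1-O(1/k))\log d$; see the discussion in~\cite{WW}.
In the other direction, Ballester and Wehner~\cite{BW} exhibited special sets of bases in square dimensions for which $h=\frac12\log d$.
The mechanism is a Dirac comb.
For instance, the indicator function of a subfield $K$ of order $\sqrt{d}$ is $\sqrt{d}$-sparse in $B_\infty$ and in every $B_\lambda$ with $\tr(\lambda K)=0$.
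For prime $d$, Ambainis~\cite{Ambainis} used indicator functions of intervals to prove that $h\leq\frac12\log d+O(\log\log d)$ for any three standard bases, assuming the generalized Riemann hypothesis when $d\equiv1\bmod8$.
He also treated larger sets whose slopes are small integers.
More recent work addresses small dimensions~\cite{Scacchetti} and maximal sets of bases~\cite{FNWH}.

These counterexamples all rely on special slopes.
Three slopes can be brought to a normal form by a symmetry of the construction, but four slopes have a cross-ratio, and this can be any element of $\F\setminus\{0,1\}$.
Moreover, a field of prime order has no proper nontrivial subgroup to support a comb.
An idea from~\cite{BLM} removes the second difficulty: once sparsity is replaced by numerical sparsity, a discrete Gaussian does the job of a Dirac comb, even in prime dimension.
We show that Gaussians in several variables remove the first difficulty as well.

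\begin{theorem}[Main result]
\label{thm.main}
For every $k\geq2$ and $\epsilon>0$, there is a constant $C$ with the following property.
For every prime power $d$ and all $\lambda_1,\ldots,\lambda_k\in\F\cup\{\infty\}$, there is a unit vector $x\in\mathbb{C}^d$ such that
\begin{equation}
\label{eq.main ns}
\ns(B_{\lambda_i}^*x)\leq Cd^{1/2+\epsilon}\qquad\forall i\in\{1,\ldots,k\}.
\end{equation}
Consequently, for fixed $k$, and uniformly over all choices of $k$ distinct slopes,
\begin{equation}
\label{eq.main h}
h(B_{\lambda_1},\ldots,B_{\lambda_k})=\big(\tfrac12+o(1)\big)\log d\qquad\text{as }d\to\infty.
\end{equation}
\end{theorem}

Note that \eqref{eq.main h} follows from \eqref{eq.main ns}, \eqref{eq.chain} and \eqref{eq.trivial}.
The theorem is unconditional, so it also removes the Riemann hypothesis from the three-basis asymptotic of~\cite{Ambainis}, albeit with a weaker error term.
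Our $o(1)$ decays very slowly, so there is no conflict with computations in small dimensions.

To prove the theorem, we look for an approximate subgroup $U\subseteq\F$ of size nearly $\sqrt{d}$ on which all of the bilinear forms $[\lambda_is,t]$ are small.
A greedy search stalls near $d^{1/k}$, since each new generator must satisfy $k$ constraints against each old one.
However, these constraints are mostly redundant when $U$ is nearly invariant under multiplication by the slopes, and we can arrange for this because the slopes commute.
We alternate between extending $U$ greedily and multiplying it by monomials in the slopes.
This procedure is modeled on F{\o}lner-set tilings~\cite{OW} and on the construction of sets with small sums of dilates in~\cite{KL}.

Some restriction on $k$ is necessary.
For $d=2^n$, we will see that \eqref{eq.main ns} persists for $k\leq\frac12\log\log n$, and that it can fail for $k=9n+2$.
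We have not closed this gap:

\begin{problem}
Given a small $\epsilon>0$, how quickly must $k=k(d)$ grow for some $k$ standard bases to satisfy $h\geq(\frac12+\epsilon)\log d$?
\end{problem}

\subsection{Outline}

Section~2 reduces Theorem~\ref{thm.main} to the existence of large isotropic progressions, and then constructs them.
Section~3 converts such progressions into numerically sparse vectors, and shows that no such vectors need exist for $O(\log d)$ bases.
Section~4 applies the main result to composite dimensions, to information locking, and to embeddings of $\ell_2$ into $\ell_1$.

\section{Proof of the main result}

Throughout this section, we fix $\alpha=(\alpha_1,\ldots,\alpha_m)\in\F^m$ and write $\alpha^\mu:=\alpha_1^{\mu_1}\cdots\alpha_m^{\mu_m}$, with $0^0:=1$.
The distance from $\theta$ to the nearest integer is denoted by $\tn{\theta}$.

\begin{definition}
\label{def.progression}
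\leavevmode
\begin{itemize}
\item[(a)]
A \textbf{box} of rank $r\geq0$ consists of generators $u_1,\ldots,u_r\in\F$ and positive integer lengths $L_1,\ldots,L_r$.
Its underlying set is
\[
U=\Big\{\sum_{j=1}^ry_ju_j~:~y_j\in\mathbb{Z},~|y_j|\leq L_j\Big\}.
\]
Different coefficients may give the same element, and $|U|$ denotes the cardinality of this set.
A \textbf{progression} is either a box or an additive subgroup of $\F$, and subgroups have rank $0$.
\item[(b)]
The \textbf{thickening} of a progression $U$ is the sumset
\[
U^{(t)}:=\sum_{\mu\in\{0,\ldots,t\}^m}\alpha^\mu U.
\]
If $U$ is a subgroup, then so is $U^{(t)}$.
If $U$ is a box of rank $r$, then $U^{(t)}$ is the box of rank $r(t+1)^m$ in which the generator $\alpha^\mu u_j$ has length $L_j$.
\item[(c)]
A subgroup $U$ is \textbf{$D$-isotropic} if $[\alpha^\mu u,v]=0$ for all $u,v\in U$ and $\mu\in\{0,\ldots,D\}^m$.
A box is \textbf{$D$-isotropic} if
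\[
\tn{[\alpha^\mu u_i,u_j]}\leq\frac{1}{L_iL_j}\qquad\forall i,j,\quad\forall\mu\in\{0,\ldots,D\}^m.
\]
\end{itemize}
\end{definition}

Every progression of rank $r$ satisfies $0\in U=-U\subseteq U^{(t)}$ and
\begin{equation}
\label{eq.doubling}
|U+U|\leq3^r|U|.
\end{equation}
Indeed, for a box, the translates of $U$ by $\sum_j\sigma_jL_ju_j$ with $\sigma_j\in\{0,\pm1\}$ cover $U+U$.
Also, since $[\alpha^\mu\alpha^\nu u,\alpha^{\nu'}v]=[\alpha^{\mu+\nu+\nu'}u,v]$, we have
\begin{equation}
\label{eq.thicken}
U\text{ is $3t$-isotropic}\quad\Longrightarrow\quad U^{(t)}\text{ is $t$-isotropic}.
\end{equation}
The following lemma, which we prove in Section~3, explains our interest in isotropy:

\begin{lemma}
\label{lemma.vector}
Given $\lambda_1,\ldots,\lambda_m\in\F$, put $\alpha_i:=\lambda_i/2$ if $p$ is odd and $\alpha_i:=\lambda_i$ if $p=2$.
Let $U$ be a $1$-isotropic progression of rank $r$, and assume it is a subgroup if $p=2$.
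Then some nonzero $x\in\mathbb{C}^d$ satisfies
\[
\ns(x)\leq C_r\sqrt{d},
\qquad
\ns(B_{\lambda_i}^*x)\leq C_r\frac{d}{|U|}\qquad\forall i,
\]
where $C_r$ depends only on $r$.
\end{lemma}

Most of our work goes into finding a large progression to which the lemma applies:

\begin{theorem}
\label{thm.isotropic}
For every $m\geq1$ and $\epsilon>0$, there exist $r,c,d_0>0$ such that for every prime power $d\geq d_0$ and every $\alpha\in\F^m$, there is a $1$-isotropic progression $U$ of rank at most $r$ with $|U|\geq cd^{1/2-\epsilon}$.
If $p=2$, then $U$ can be taken to be a subgroup.
\end{theorem}

Together, these two statements give the main result:

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Replace any infinite slope by $0$, take $m=k$, and define $\alpha$ as in Lemma~\ref{lemma.vector}.
If $d\geq d_0$, apply that lemma to the progression from Theorem~\ref{thm.isotropic}.
The resulting vector has numerical sparsity $O_{k,\epsilon}(d^{1/2+\epsilon})$ in $B_\infty$ and in each $B_{\lambda_i}$.
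If $d<d_0$, then any unit vector satisfies \eqref{eq.main ns} with $C=d_0$.
\end{proof}

The proof of Theorem~\ref{thm.isotropic} uses two tools from additive number theory.
The first is a weak form of Schmidt's theorem on small fractional parts:

\begin{lemma}[see~\cite{Schmidt} or Appendix~A of~\cite{GT}]
\label{lemma.schmidt}
For every $J\geq1$, there are positive integers $A$ and $L_0$ such that for all integers $L\geq L_0$ and all $\beta_1,\ldots,\beta_J\in\mathbb{R}/\mathbb{Z}$, some integer $N$ with $1\leq N\leq L^A$ satisfies $\tn{N^2\beta_j}\leq L^{-2}$ for every $j$.
\end{lemma}

The second is the familiar duality between progressions and Bohr sets (cf.~\cite{TV}).
Since our boxes may have collisions, we include a proof.
For a box $V$ with generators $v_j$ and lengths $L_j$, put
\[
\Bohr(V,\eta):=\Big\{\xi\in\F:\tn{[\xi,v_j]}\leq\frac{\eta}{L_j}~~\forall j\Big\},
\qquad
\omega_V(\xi):=\prod_j\big(1+L_j\tn{[\xi,v_j]}\big)^{-2}.
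\]

\begin{lemma}
\label{lemma.bohr}
Let $V$ be a box of rank $\rho$.
\begin{itemize}
\item[(a)] For every $\eta\in(0,1]$, we have $|\Bohr(V,\eta)|\geq(\eta/16)^\rho\,d/|V|$.
\item[(b)] We have $\sum_{\xi\in\F}\omega_V(\xi)\leq C_\rho\,d/|V|$, where $C_\rho$ depends only on $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are trivial for $\rho=0$, so assume $\rho\geq1$.
Represent $[\xi,v_j]$ by $\theta_j(\xi)\in(-\frac12,\frac12]$, and sort the elements $\xi\in\F$ into classes according to the integer vector $(\lfloor L_j\theta_j(\xi)/\eta\rfloor)_j$.
Two members of a class differ by an element of $\Bohr(V,\eta)$, so no class is larger than this set.
Bounding $\omega_V$ on each class gives
\begin{equation}
\label{eq.classes}
\sum_{\xi\in\F}\omega_V(\xi)
\leq|\Bohr(V,\eta)|\Big(2\sum_{z=0}^\infty(1+z\eta)^{-2}\Big)^\rho
\leq\Big(\frac{4}{\eta}\Big)^\rho|\Bohr(V,\eta)|.
\end{equation}

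For (a), let $P$ be the distribution of $\sum_jy_jv_j$, where the $y_j$ are independent and uniform in $\{-L_j,\ldots,L_j\}$.
The usual bound on the Dirichlet kernel gives
\[
\Big|\sum_tP(t)e([\xi,t])\Big|^2\leq\prod_j\min\Big\{1,\frac{1}{4L_j|\theta_j(\xi)|}\Big\}^2\leq4^\rho\omega_V(\xi).
\]
Since $P$ is supported on $V$, Parseval and Cauchy--Schwarz imply $4^\rho\sum_\xi\omega_V(\xi)\geq d\|P\|_2^2\geq d/|V|$.
Now apply \eqref{eq.classes}.

For (b), take $\eta=1/(6\rho)$.
If $\xi\in\Bohr(V,\eta)$, then $\tn{[\xi,v]}\leq1/6$ for every $v\in V$, and so $|\sum_{v\in V}e([\xi,v])|\geq|V|/2$.
Parseval then gives $|\Bohr(V,\eta)|\leq4d/|V|$, and \eqref{eq.classes} completes the proof.
\end{proof}

Next comes the greedy step.
It extends an isotropic progression until the progression essentially fills the annihilator of its own thickening.

\begin{lemma}
\label{lemma.saturate}
Fix $m,D\geq1$ and $\gamma\in(0,1)$, and put $J:=(D+1)^m$.
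Call a progression $U$ \textbf{saturated} if it is $D$-isotropic and $|U|\,|U^{(D)}|\geq d^{1-\gamma}$.
\begin{itemize}
\item[(a)]
If $n\geq2J/\gamma$, then every $D$-isotropic subgroup is contained in a saturated subgroup.
\item[(b)]
For all $n$ and $r$, there exist $r'$ and $d_0$, depending only on $(m,D,\gamma,n,r)$, such that if $d=p^n\geq d_0$, then every $D$-isotropic box of rank at most $r$ is contained in a saturated box of rank at most $r'$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $U$ be a maximal $D$-isotropic subgroup containing the given one.
The annihilator $Z:=\{z:[z,v]=0~\forall v\in U^{(D)}\}$ is an $\F_p$-subspace of size $d/|U^{(D)}|$ that contains $U$.
Write $Z=U\oplus E$.
If $\dim E>2J$, then by the Chevalley--Warning theorem, the $J$ quadratic forms $u\mapsto\tr(\alpha^\mu u^2)$ have a common nonzero root $u\in E$.
In that case, $U+\F_pu$ is $D$-isotropic, contradicting maximality.
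Therefore $|Z|\leq p^{2J}|U|\leq d^\gamma|U|$, as desired.

For (b), take $A$ from Lemma~\ref{lemma.schmidt} and put
\[
\kappa:=\frac{\min\{\gamma,1/n\}}{2(A+1)J}.
\]
Choose $r'>r$ so that $\kappa\sum_{\rho=r}^{r'-1}\frac{1}{\rho+1}>1$.
We claim that when $d$ is large, any $D$-isotropic box $U$ of rank $\rho<r'$ that is not saturated can be extended by one generator to a $D$-isotropic box of size at least $d^{\kappa/(\rho+1)}|U|$.
No subset of $\F$ has more than $d$ elements, so repeated use of the claim must reach a saturated box before the rank reaches $r'$.

To prove the claim, put $L:=\lfloor d^{\kappa/(\rho+1)}\rfloor$ and $\eta:=L^{-A-1}$.
For large $d$, we have $L\geq L_0$ and $2L^{A+1}\leq2\sqrt{p}<p$.
Since $U^{(D)}$ has rank $\rho J$ and $U$ is not saturated, Lemma~\ref{lemma.bohr}(a) gives
\begin{equation}
\label{eq.room}
|\Bohr(U^{(D)},\eta)|\geq(16L^{A+1})^{-\rho J}d^\gamma|U|.
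\end{equation}
Call $w\in\F$ bad if $yw\in U+U$ for some integer $y$ with $1\leq y\leq2L^{A+1}$.
Each such $y$ is invertible in $\F$, and so by \eqref{eq.doubling}, at most $2L^{A+1}3^\rho|U|$ elements are bad.
This is smaller than the right-hand side of \eqref{eq.room} when $d$ is large, because
\[
L^{(A+1)(\rho J+1)}\leq d^{(A+1)J\kappa}\leq d^{\gamma/2}.
\]
Hence, some $w\in\Bohr(U^{(D)},\eta)$ is not bad.
Apply Lemma~\ref{lemma.schmidt} to the $J$ numbers $[\alpha^\mu w,w]$ to obtain $N\leq L^A$, and put $u:=Nw$.
For every $\mu\in\{0,\ldots,D\}^m$ and every generator $u_j$ of $U$, we then have
\[
\tn{[\alpha^\mu u,u]}\leq\frac{1}{L^2},
\qquad
\tn{[\alpha^\mu u_j,u]}\leq\frac{N\eta}{L_j}\leq\frac{1}{L_jL}.
\]
Thus, adjoining the generator $u$ with length $L$ preserves $D$-isotropy.
Finally, the translates $U+yu$ with $|y|\leq L$ are pairwise disjoint since $w$ is not bad.
The new box therefore has size $(2L+1)|U|\geq d^{\kappa/(\rho+1)}|U|$.
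\end{proof}

A saturated progression has size close to $\sqrt{d}$ provided $U^{(D)}$ is not much larger than $U$.
The following lemma allows us to test this at the smaller degree $D/3$.
What matters is that the exponent $M$ does not depend on the degree.

\begin{lemma}
\label{lemma.growth}
Put $M:=1+2^m+3^m$.
If $U$ is a progression of rank $r$ and $|U^{(t)}|\leq K|U|$, then $|U^{(3t)}|\leq CK^M|U|$, where $C$ depends only on $(m,r,t)$, and $C=1$ for subgroups.
\end{lemma}

\begin{proof}
We use Ruzsa's covering argument~\cite{TV}.
Let $X\subseteq U^{(t)}$ be a maximal set for which the translates $\{z+U\}_{z\in X}$ are disjoint.
These translates lie in $U^{(t)}+U^{(t)}$, and so \eqref{eq.doubling} gives $|X|\leq3^{r(t+1)^m}K$.
By maximality, $U^{(t)}\subseteq X+U+U$.
For $j\in\{1,2\}$, put $\mathcal{N}_j:=\{0,t,\ldots,jt\}^m$.
Every exponent in $\{0,\ldots,(j+1)t\}^m$ is the sum of a member of $\mathcal{N}_j$ and a member of $\{0,\ldots,t\}^m$, and so
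\[
U^{((j+1)t)}
\subseteq\sum_{\nu\in\mathcal{N}_j}\alpha^\nu U^{(t)}
\subseteq\Big(\sum_{\nu\in\mathcal{N}_j}\alpha^\nu X\Big)+U^{(jt)}+U^{(jt)}.
\]
Another application of \eqref{eq.doubling} gives
\[
|U^{((j+1)t)}|\leq3^{r(jt+1)^m}|X|^{(j+1)^m}|U^{(jt)}|.
\]
Combining the cases $j=1,2$ with the hypothesis yields the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.isotropic}]
Choose an integer $s\geq2$ with $(M+1)/(2s)\leq\epsilon$, and put
\[
\gamma:=1/s,\qquad n_0:=2s(3^s+1)^m,\qquad t_j:=3^{s-j}\quad(1\leq j\leq s).
\]
If $n\geq n_0$, we work with subgroups and use Lemma~\ref{lemma.saturate}(a).
Otherwise, we work with boxes and use Lemma~\ref{lemma.saturate}(b).
Taking $d_0\geq2^{n_0}$ ensures that $p=2$ falls under the first case.

Starting from $\{0\}$, we construct progressions $U_1,\ldots,U_s$ such that $U_j$ is saturated with $D=3t_j$.
Lemma~\ref{lemma.saturate} provides $U_1$.
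Given $U_j$ with $j<s$, the thickening $U_j^{(t_j)}$ is isotropic of degree $t_j=3t_{j+1}$ by \eqref{eq.thicken}, and so Lemma~\ref{lemma.saturate} extends it to $U_{j+1}$.
We use the lemma $s$ times, and part (b) is only used with $n<n_0$.
Hence, all of the ranks and the required lower bound on $d$ are bounded in terms of $m$ and $s$.

By construction,
\[
U_1\subseteq U_1^{(t_1)}\subseteq U_2\subseteq U_2^{(t_2)}\subseteq\cdots\subseteq U_s\subseteq U_s^{(t_s)}\subseteq\F.
\]
The product of the $s$ ratios $|U_j^{(t_j)}|/|U_j|$ is therefore at most $d$, and so one of them is at most $d^{1/s}$.
For this index $j$, saturation and Lemma~\ref{lemma.growth} give
\[
d^{1-1/s}\leq|U_j|\,|U_j^{(3t_j)}|\leq Cd^{M/s}|U_j|^2.
\]
Thus, $|U_j|\geq C^{-1/2}d^{1/2-(M+1)/(2s)}\geq C^{-1/2}d^{1/2-\epsilon}$.
Since $3t_j\geq1$, this progression is $1$-isotropic.
\end{proof}

For subgroups, the above constant equals $1$, and the only requirement is $n\geq n_0$.
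We may then let $m$ grow.
Taking $s=\lfloor(\log n)^{0.9}\rfloor$ and $m\leq\frac12\log\log n$ gives $n\geq n_0$ and $M/s\to0$ as $n\to\infty$.
This justifies our earlier claim that for $d=2^n$, the bound \eqref{eq.main ns} persists for $k\leq\frac12\log\log n$.

\section{Low uncertainty in several bases}

The first two subsections prove Lemma~\ref{lemma.vector}, using a Dirac comb for subgroups and a discrete Gaussian for boxes.
The third shows that the number of bases in \eqref{eq.main ns} cannot be arbitrary.

\subsection{Dirac combs on isotropic subgroups}

For a subgroup, we obtain exact sparsity by the usual argument for stabilizer states.

\begin{proof}[Proof of Lemma~\ref{lemma.vector} for subgroups]
Let $x$ be the indicator function of $U$, and let $U^\perp$ be the annihilator of $U$.
Isotropy with $\mu=0$ gives $U\subseteq U^\perp$, and so $\ns(x)=|U|\leq\sqrt{d}$.

Fix $\lambda=\lambda_i$.
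Let $v$ be a column of $B_\lambda$, say $W_{a,\lambda a}v=\chi(a)v$.
By \eqref{eq.commute}, the vector $v_\xi:=W_{0,\xi}v$ satisfies
\[
W_{a,\lambda a}v_\xi=\chi(a)e(-[\xi,a])v_\xi.
\]
These eigenvalues distinguish the $d$ vectors $v_\xi$, which are therefore the columns of $B_\lambda$ up to phase.
Isotropy gives $[\lambda a,t]=0$ for all $a,t\in U$, and so $W_{a,\lambda a}x=x$ for every $a\in U$.
Hence, $\langle x,v_\xi\rangle\neq0$ only if $e([\xi,a])=\chi(a)$ for every $a\in U$.
This confines $\xi$ to one coset of $U^\perp$, and so $\ns(B_\lambda^*x)\leq\|B_\lambda^*x\|_0\leq d/|U|$.
\end{proof}

\subsection{Discrete Gaussians on isotropic boxes}

Now let $U$ be a box of rank $r\geq1$, and assume $p$ is odd.
We push a Gaussian on $\mathbb{Z}^r$ forward to $\F$ by defining
\begin{equation}
\label{eq.gaussian}
\phi(y):=\sum_{j=1}^ry_ju_j,
\qquad
x(t):=\sum_{\substack{y\in\mathbb{Z}^r\\\phi(y)=t}}\exp\bigg(-\pi\sum_{j=1}^r\frac{y_j^2}{L_j^2}\bigg).
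\end{equation}
When $d$ is prime, $r=1$, $u_1=1$ and $L_1\approx\sqrt{d}$, this is essentially the discrete Gaussian of~\cite{BLM}, and our Poisson summation argument extends the one given there.
Related lattice Gaussians appear in quantum error correction~\cite{GKP}.

\begin{proof}[Proof of Lemma~\ref{lemma.vector} for boxes]
A box of rank $0$ is a subgroup, so we may define $x$ by \eqref{eq.gaussian}.
Put $\Pi:=L_1\cdots L_r$, and let $C$ denote a constant that depends only on $r$ and may change between appearances.
An integral comparison in each variable gives $\|x\|_1\leq\prod_j(1+L_j)\leq2^r\Pi$.
Keeping only the terms with $|y_j|\leq L_j$ gives $\sum_{t\in U}x(t)\geq e^{-\pi r}\Pi$, and so Cauchy--Schwarz implies
\begin{equation}
\label{eq.two norm}
\|x\|_2^2\geq e^{-2\pi r}\frac{\Pi^2}{|U|}.
\end{equation}
Therefore $\ns(x)\leq C|U|$.
Next, isotropy with $\mu=0$ gives $\tn{[u,u_j]}\leq r/L_j$ for every $u\in U$, and so $\omega_U\geq(1+r)^{-2r}$ on $U$.
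Lemma~\ref{lemma.bohr}(b) then gives $|U|\leq Cd/|U|$, whence $\ns(x)\leq C\sqrt{d}$.

Now fix $\lambda=\lambda_l$, and recall that $\alpha_l=\lambda/2$.
By isotropy, there is a real symmetric matrix $\Theta$ with entries in $[-1,1]$ such that $[\alpha_lu_i,u_j]\equiv\Theta_{ij}/(L_iL_j)\bmod1$.
Put $\Lambda:=\operatorname{diag}(L_1,\ldots,L_r)$, and define
\[
G(z):=e^{-\pi\|z\|_2^2}\,e(-z^\top\Theta z),\qquad z\in\mathbb{R}^r.
\]
Each derivative of $G$ is integrable, uniformly over all such $\Theta$.
Integrating by parts up to twice in each variable shows that the Fourier transform of $G$ satisfies
\begin{equation}
\label{eq.decay}
|\hat{G}(\zeta)|\leq C\prod_{j=1}^r(1+|\zeta_j|)^{-2}.
\end{equation}
Given $\xi\in\F$, let $\theta_j\in(-\frac12,\frac12]$ represent $[\xi,u_j]$.
Then \eqref{eq.chirp} and the Poisson summation formula give
\[
\langle x,b_{\lambda,\xi}\rangle
=\frac{1}{\sqrt{d}}\sum_{y\in\mathbb{Z}^r}G(\Lambda^{-1}y)\,e(-\theta^\top y)
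=\frac{\Pi}{\sqrt{d}}\sum_{z\in\mathbb{Z}^r}\hat{G}\big(\Lambda(z+\theta)\big).
\]
Since $L_j\geq1$ and $|z+\theta_j|\geq|z|/2$ for every nonzero integer $z$, we have
\[
\sum_{z\in\mathbb{Z}}(1+L_j|z+\theta_j|)^{-2}\leq C(1+L_j|\theta_j|)^{-2}.
\]
Together with \eqref{eq.decay}, this gives $|\langle x,b_{\lambda,\xi}\rangle|\leq C\Pi d^{-1/2}\omega_U(\xi)$.
Summing over $\xi$ with Lemma~\ref{lemma.bohr}(b), we obtain $\|B_\lambda^*x\|_1\leq C\Pi\sqrt{d}/|U|$.
Finally, $\|B_\lambda^*x\|_2=\|x\|_2$, and so \eqref{eq.two norm} gives $\ns(B_\lambda^*x)\leq Cd/|U|$.
\end{proof}

\subsection{Logarithmically many bases}

In this subsection, $d=2^n$.
We show that a moderate number of standard bases can rule out simultaneous numerical sparsity at the square-root scale:

\begin{theorem}
\label{thm.many}
There exists $c>0$ such that for every sufficiently large $n$, there is a set $\mathcal{B}$ of at most $9n+2$ standard bases with
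\[
\max_{B\in\mathcal{B}}\ns(B^*x)\geq d^{1/2+c}\qquad\forall x\in\mathbb{C}^d\setminus\{0\}.
\]
\end{theorem}

Suppose $S\leq\F^2$ is an additive subgroup of order $d$ for which the operators $\{W_v\}_{v\in S}$ commute.
Any unit joint eigenvector of these operators is called a \textbf{stabilizer state}.
We will use the following consequence of the polynomial Freiman--Ruzsa theorem~\cite{GGMT}:

\begin{theorem}[see~\cite{ABD,BDH,MT}]
\label{thm.stabilizer}
There are constants $c_0,C_0>0$ such that for every $n$ and every unit vector $x\in\mathbb{C}^{2^n}$, some stabilizer state $\varphi$ satisfies
\[
|\langle x,\varphi\rangle|^2\geq c_0\,Q(x)^{C_0},
\qquad\text{where}\qquad
Q(x):=\frac{1}{d}\sum_{v\in\F^2}|\langle W_vx,x\rangle|^4.
\]
\end{theorem}

\begin{lemma}
\label{lemma.energy}
If a unit vector $x$ satisfies $\ns(x)\leq K\sqrt{d}$ and $\ns(B_0^*x)\leq K\sqrt{d}$, then $Q(x)\geq1/(64K^8)$.
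\end{lemma}

\begin{proof}
For $a,b\in\F$, put
\[
g(a,b):=\sum_t\overline{x(t)}\,x(t+a)\,x(t+b)\,\overline{x(t+a+b)},
\qquad
f(a):=\sum_t|x(t)|\,|x(t+a)|.
\]
Parseval's identity gives $Q(x)=\sum_{a,b}|g(a,b)|^2$ and $\sum_{a,b}g(a,b)=d\|B_0^*x\|_4^4$.
By H\"older's inequality, every unit vector $y$ has $\|y\|_4^4\geq1/\ns(y)$, and so $\sum_{a,b}|g(a,b)|\geq\sqrt{d}/K$.
Also,
\[
\sum_b|g(a,b)|\leq f(a)^2,\qquad\sum_a|g(a,b)|\leq f(b)^2,\qquad\sum_af(a)=\|x\|_1^2\leq K\sqrt{d}.
\]
Hence, the set $T:=\{a:f(a)>1/(4K^2)\}$ has size at most $4K^3\sqrt{d}$, and the pairs outside $T\times T$ contribute at most $\sqrt{d}/(2K)$ to $\sum|g|$.
Cauchy--Schwarz on $T\times T$ now gives $Q(x)\geq(\sqrt{d}/(2K))^2/|T|^2\geq1/(64K^8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.many}]
Put $\ell_\lambda:=\{(a,\lambda a):a\in\F\}$.
Distinct lines meet only at $0$, and so a subgroup $S\leq\F^2$ of order $d$ satisfies $|S\cap\ell_\lambda|\geq d^{1/4}$ for at most $2d^{3/4}$ slopes $\lambda$.
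There are at most $d^{2n}$ such subgroups, and $d^{2n}(2d^{-1/4})^{9n}<1$ when $n>36$.
Drawing $9n$ slopes at random, we conclude that there is a choice for which every $S$ has $|S\cap\ell_\lambda|<d^{1/4}$ for some chosen slope $\lambda$.
Let $\mathcal{B}$ consist of the corresponding bases, together with $B_0$ and $B_\infty$.

Take a unit vector $x$, and write $\max_{B\in\mathcal{B}}\ns(B^*x)=K\sqrt{d}$.
Let $\varphi$ be the stabilizer state from Theorem~\ref{thm.stabilizer}, let $S$ be its subgroup, and select $\lambda$ as above.
The matrices $d^{-1/2}W_v$ form an orthonormal basis for the space of $d\times d$ matrices, and so $\sum_v|\langle W_v\varphi,\varphi\rangle|^2=d$.
The terms with $v\in S$ exhaust this sum, meaning the others vanish.
The same reasoning applies to each column $b$ of $B_\lambda$, with $\ell_\lambda$ in place of $S$.
Therefore,
\[
|\langle\varphi,b\rangle|^2=\frac{1}{d}\sum_v\langle W_v\varphi,\varphi\rangle\overline{\langle W_vb,b\rangle}\leq\frac{|S\cap\ell_\lambda|}{d}\leq d^{-3/4}.
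\]
Combining with Lemma~\ref{lemma.energy} gives
\[
c_0(64K^8)^{-C_0}\leq|\langle x,\varphi\rangle|^2\leq\|B_\lambda^*x\|_1^2\,\|B_\lambda^*\varphi\|_\infty^2\leq Kd^{-1/4}.
\]
It follows that $K\geq d^c$ for some absolute $c>0$ and all large $n$.
\end{proof}

This theorem concerns numerical sparsity.
Since \eqref{eq.chain} goes in only one direction, it does not give a lower bound on $h$.

\section{Applications}

We close with three consequences of Theorem~\ref{thm.main}.
In each of them, $k\geq2$ is fixed, and the error terms are uniform over all choices of $k$ distinct bases.

\subsection{Composite dimensions}

Write an arbitrary dimension as a product $d=q_1\cdots q_w$ of powers of distinct primes.
The usual way to obtain $k$ mutually unbiased bases in $\mathbb{C}^d$ is to select $k$ distinct standard bases in each $\mathbb{C}^{q_j}$ and form tensor products~\cite{KR}.

\begin{corollary}
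Bases $B_1,\ldots,B_k$ of this form satisfy $h(B_1,\ldots,B_k)=(\frac12+o(1))\log d$ as $d\to\infty$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main} in each factor, and let $x$ be the tensor product of the resulting vectors.
Numerical sparsity is multiplicative under tensor products, and so $\ns(B_i^*x)\leq C^wd^{1/2+\epsilon}$ for every $i$.
Since $w=O(\log d/\log\log d)$, we have $C^w=d^{o(1)}$.
The result follows from \eqref{eq.chain} and \eqref{eq.trivial}.
\end{proof}

\subsection{Locking classical information}

In the locking scheme of~\cite{DHLST}, a sender draws a key $i\in\{1,\ldots,k\}$ and a message $j\in\{1,\ldots,d\}$ uniformly, and then transmits the $j$th column $b_{ij}$ of $B_i$.
A receiver who knows the key recovers the message exactly.
The \textbf{accessible information} is the largest mutual information between $(i,j)$ and the outcome of a measurement made without the key.
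For two mutually unbiased bases, it equals $\frac12\log d$, and one would hope that a longer key hides more.

\begin{corollary}
For any $k$ distinct standard bases, the accessible information is $(\frac12+o(1))\log d$.
\end{corollary}

\begin{proof}
We follow the computation in~\cite{DHLST,BW}.
It suffices to consider rank-one measurements $\{w_yx_yx_y^*\}_y$, where each $x_y$ is a unit vector and $\sum_yw_yx_yx_y^*=I$.
The outcome $y$ occurs with probability $w_y/d$, and given $y$, the pair $(i,j)$ has probability $|\langle x_y,b_{ij}\rangle|^2/k$.
The mutual information is therefore
\[
\log d-\sum_y\frac{w_y}{d}\cdot\frac{1}{k}\sum_{i=1}^kH(B_i,x_y)\leq\log d-h(B_1,\ldots,B_k).
\]
Let $x$ attain the minimum in the definition of $h$.
The vectors $\{W_vx\}_{v\in\F^2}$ with weights $1/d$ form a measurement, and by \eqref{eq.commute}, each $W_v$ permutes the columns of each standard basis up to phase.
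This measurement thus achieves equality, and \eqref{eq.main h} gives the result.
\end{proof}

\subsection{Embeddings into $\ell_1$}

Indyk~\cite{Indyk} used the map $Ex:=(B_1^*x,\ldots,B_k^*x)$ with mutually unbiased bases as one step in an explicit embedding of $\ell_2$ into $\ell_1$.
The \textbf{distortion} of $E$ is the ratio between the largest and smallest values of $\|Ex\|_1$ on the unit sphere.
For Haar-distributed bases, the additive uncertainty principle of~\cite{BLM} shows that $k=2$ already gives bounded distortion with high probability.
The standard bases behave quite differently:

\begin{corollary}
For any $k$ distinct standard bases, the distortion of $E$ is $d^{1/4+o(1)}$.
\end{corollary}

\begin{proof}
By Cauchy--Schwarz and by testing on a column of $B_1$, the largest value of $\|Ex\|_1$ lies between $(k-1)\sqrt{d}$ and $k\sqrt{d}$.
Theorem~\ref{thm.two} gives $\|B_i^*x\|_1+\|B_j^*x\|_1\geq2d^{1/4}$ whenever $i\neq j$, and so the smallest value is at least $kd^{1/4}$.
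By \eqref{eq.main ns}, it is at most $kd^{1/4+o(1)}$.
\end{proof}

\end{document}
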